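\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cQ{\mathcal Q}
\newcommand\I{\mathscr I}
\newcommand\K{\mathscr K}
\newcommand\To{\longrightarrow}
\newcommand\Langle{\big\langle}
\newcommand\Rangle{\big\rangle}
\DeclareMathOperator{\Bl}{Bl}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title{Derived equivalent Calabi-Yau 3-folds via chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give short proofs of the two derived equivalences that Calabrese and Thomas obtained from pencils of cubic fourfolds.
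In the twisted example, drawing chords of quartic curves shows that the two threefolds are isomorphic locally over $\PP^2$, and the equivalence is locally given by the ideal sheaf of the diagonal.
No Clifford algebras, homological projective duality, moduli of sheaves or criteria for full faithfulness are needed.
The untwisted example takes two formal mutations over $\PP^4$.
\end{abstract}
\maketitle

\tableofcontents

\section{Statement of result}\label{statement}

Calabrese and Thomas \cite{CT} constructed two pairs $(X,Y)$ of Calabi-Yau 3-folds from pencils of special cubic fourfolds, and showed that each pair is derived equivalent, the first after a Brauer twist.
We reprove both theorems.
They are recalled here, and Section \ref{back} compares the proofs with earlier ones.
\medskip

The first pair comes from a generic pencil of cubics through a plane $P\subset\PP^5$.
If $X_0$ is its baselocus, then
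$$
X=\Bl_PX_0.
$$
The 3-spaces containing $P$ are parameterised by a plane $B$, and each of them meets each cubic in $P$ and a residual quadric surface.
Let $Y_0\to B\times\PP^1$ be the double cover branched along the $(6,4)$ divisor of singular quadrics.
It has finitely many ordinary double points (ODPs). Let
$$
Y\To Y_0
$$
be \emph{any} small resolution.

A point of the smooth locus $Y^\circ\subset Y_0$ is a quadric of rank at least 3 together with a ruling.
Classically, the lines of these rulings form an \'etale locally trivial $\PP^1$-bundle $F\to Y^\circ$.
By purity its Brauer class extends uniquely across the exceptional curves to $\alpha\in H^2_{\text{\'et}}(Y,\cO_Y^\times)$.
This is the class of \cite{CT}, where it is defined by extending $F$ itself.

\begin{thm*}
The categories $D(X)$ and $D(Y,\alpha)$ are equivalent.
\end{thm*}

The second pair comes from a generic pencil of cubics with an ODP at $0\in\PP^5$.
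In coordinates $[z:v]$, with $v\in\C^5$ and $0=[1:0]$, it is spanned by $za_i(v)+c_i(v)$ for $i=0,1$, where the $a_i$ are quadrics and the $c_i$ are cubics.
Writing $X_0$ for the baselocus again, the two threefolds are
$$
X=\Bl_0X_0,\qquad
Y=\{t_0a_0+t_1a_1=0=t_0c_0+t_1c_1\}\subset\PP^4\times\PP^1.
$$

\begin{thm*}
The categories $D(X)$ and $D(Y)$ are equivalent.
\end{thm*}

We neither use nor reprove the other results of \cite{CT}, such as the Betti numbers or the fact that the first $Y$ is not K\"ahler.

\smallskip\noindent\textbf{Acknowledgements.}
The plan of the first proof, to identify the two threefolds locally and use the ideal of the diagonal, comes from C\u{a}ld\u{a}raru's work on relative Jacobians \cite{Ca}.
The description of the small resolutions by lines through a local section is due to Addington \cite{Ad}, and is sketched for this example in a remark in \cite[Section 3]{CT}.
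Defining a kernel by extension from a large open set follows Arinkin \cite{Ar}.
The second proof starts from the same two blow ups as \cite{CT}.

\smallskip\noindent\textbf{Conventions.}
The ground field is $\C$, and $\PP(E)$ parameterises lines in $E$.
Small resolutions are algebraic spaces.
We write $D(Y,\alpha)$ for the bounded derived category of coherent $\alpha$-twisted sheaves; as $\alpha^2=1$, sign conventions do not matter.
The derived dual is denoted by $\vee$, and base change by a subscript.

\section{Background}\label{back}

Nothing in this section is used in the proofs.

\subsection*{The short version}
Let $C\subset\PP^3$ be a smooth intersection of two quadrics, and let $C'$ be the curve of rulings of the quadrics containing it.
Fix $s\in C$.
The chord joining $s$ to a point $x\in C$ belongs to exactly one of these rulings, and this gives the classical isomorphism $C\cong C'$.
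The lines of that ruling cut out the linear system $|s+x|$ on $C$.
So the natural kernel on $C\times C'$, which does not depend on $s$, becomes $\I_\Delta(-s)$ on $C\times C$.
This kernel is invertible.

The first example is a family of pairs $(C,C')$ over $B$.
Our observation is that the chord construction works unchanged on every singular fibre, as long as $s$ is a smooth point lying on no line in $C$, and that it produces either small resolution of each ODP.

\subsection*{The longer version}
The proof of the first theorem in \cite{CT} passes through modules over a sheaf of even Clifford algebras on $B\times\PP^1$.
They are compared with $D(X)$ by relative homological projective duality \cite{ABB}.
They are compared with $D(Y,\alpha)$ by Kuznetsov's study \cite{Ku} of the relative Fano scheme of lines, which involves a flip and the minimal model program for fourfolds.
There are now more general versions of this second step.
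Xie \cite{Xi} treats quadric surface bundles with a smooth section, and Cheng and Olander \cite{CO} dispense with the section by using a moduli stack of spinor sheaves and a descent theorem.
We make neither comparison, and never consider the derived category of the quadric bundle.

The closest argument is C\u{a}ld\u{a}raru's \cite{Ca}.
It concerns the relative Jacobian of a genus one fibration, whereas $Y$ is a model of the relative $\mathrm{Pic}^2$.
It uses Miranda's classification of singular fibres, the moduli of semistable sheaves on them, and a twisted form of the Bondal-Orlov-Bridgeland criterion.
Addington's proof for four quadrics \cite{Ad}, which \cite{CT} suggest imitating, also uses that criterion, along with the Ext groups of spinor sheaves.
Here chords replace the moduli theory, one dimension count controls the fibres, and we write down the inverse kernel.
The only homological tools are base change, the projection formula and Grothendieck duality.

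The second pair is related by a flop, as Addington and Aspinwall observed (see \cite{CT}), so the second theorem also follows from \cite{BO}.
It is moreover a case of Jiang and Leung's theorem on determinantal hypersurfaces \cite{JL}, proved by the ``chess game'' method.
The proof in \cite{CT} is a long sequence of mutations of ten exceptional objects.
We claim no new method here.
The simplification is that, relative to $\PP^4$, only two mutations are needed and neither has to be computed.

\section{First example}\label{first}

Write $\PP^5=\PP(V\oplus W)$ with $P=\PP(V)$ and $B=\PP(W)$.
Then $\Bl_P\PP^5$ is the $\PP^3$-bundle $\PP(E)\to B$, where $E=(V\otimes\cO_B)\oplus\cO_B(-1)$.
Cubics containing $P$ are the same as sections of the globally generated bundle
$$
S^2E^*(1)=\big(S^2V^*\otimes\cO_B(1)\big)\oplus\big(V^*\otimes\cO_B(2)\big)\oplus\cO_B(3).
$$
Let $q_0,q_1$ be generic sections.
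By Bertini, $\{q_0=0=q_1\}\subset\PP(E)$ is a smooth 3-fold with no component in the exceptional divisor, so it is $X$.
Its fibre $X_b$ over $b\in B$ is the baselocus of the pencil of quadrics
$$
Q_{b,t}=\{t_0q_0+t_1q_1=0\}\subset\PP(E_b),\qquad t\in\PP^1.
$$

Also by Bertini, this family over $B\times\PP^1$ is transverse to the loci of quadratic forms of rank $3,2,1,0$, which have codimension $1,3,6,10$.
So every $Q_{b,t}$ has rank at least 2, and $Y_0$ is singular only over the finitely many of rank 2.
There it has the \'etale local equation $w^2=y^2-xz$.
This ODP has exactly two small resolutions, the blow ups of the ideals $(x,y\pm w)$, and \emph{the covering involution $w\mapsto-w$ exchanges them}.

Call a point of $X_b$ \emph{good} if it is a smooth point and lies on no line contained in $X_b$.

\begin{lem}\label{fibres}
Every $X_b$ is a curve and has good points.
If some $Q_{b,t}$ has rank $2$, then $t$ is unique and $X_b$ is the union of two smooth conics, one in each plane of $Q_{b,t}$.
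\end{lem}

\begin{proof}
The singular plane conics (including double lines) in the fibres of $\PP(E)$ form a family of dimension $2+3+4=9$.
Containing a given one imposes 5 linear conditions on each of $q_0$ and $q_1$.
As $10>9$, genericity implies that no $X_b$ contains a singular conic.
In particular $X_b$ contains no plane or quadric surface, so it is a curve.

If $Q_{b,t}$ is a pair of planes, another member of the pencil cuts a conic on each.
These conics must be smooth, and their general points are good.
They determine the two planes, and hence $t$.

Suppose instead that all the $Q_{b,t}$ have rank at least 3.
Then $X_b$ contains no conic at all, since the plane of such a conic would lie in some $Q_{b,t}$.
View $X_b$ as a divisor on one of the quadrics.
If it were a sum of four lines, two of them would add up to a plane section: take one from each ruling on a smooth quadric, or any two on a cone.
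So $X_b$ has a component of degree at least 3.
This has multiplicity one, and its general point is good.
\end{proof}

Thus $X\to B$ is flat, with complete intersection fibres.
The good points form an open subset of $X$ which is smooth over $B$.
So through each of them there passes a \emph{good section}, by which we mean a section $s$ of $X_U\to U$ consisting of good points, for some \'etale $U\to B$.
Given $s$, let $R_s\to U$ be the scheme of pairs $(t,\ell)$, where $t\in\PP^1$ and $\ell$ is a line with
$$
s\in\ell\subset Q_{b,t}.
$$

\begin{lem}\label{chords}
There is an isomorphism $X_U\cong R_s$ over $U$.
If the point $x$ corresponds to $(t,\ell)$, then $\ell\cap X$ has ideal sheaf $\I_x(-s)$, and this holds in families.
\end{lem}

\begin{proof}
We work with points valued in any $U$-scheme $T$.
The section $s$ is a relative Cartier divisor in $X_T$.
So the formula $\I_\xi=\I_x(-s)$ is a bijection between sections $x$ of $X_T$ and subschemes $s\subset\xi\subset X_T$ which are finite and flat of degree 2 over $T$.

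Such a $\xi$ spans a family of lines $\ell$.
The quadratic forms on $\ell$ vanishing on $\xi$ form a line bundle on $T$.
It is generated by $q_0|_\ell$ and $q_1|_\ell$, because $s$ is good.
So there is a unique $t\in\PP^1(T)$ such that $t_0q_0+t_1q_1$ vanishes on $\ell$.

Conversely, given $(t,\ell)$, the scheme $\ell\cap X_T$ is cut out on $\ell$ by one further quadratic form.
This is nonzero on every fibre, again because $s$ is good.
So $\ell\cap X_T$ is finite and flat of degree 2, contains $s$ and spans $\ell$.
The two constructions are mutually inverse, since an inclusion $\xi\subset\ell\cap X_T$ of flat schemes of the same degree is an equality.
\end{proof}

Next we compare $R_s$ with $Y$.
Write $Q_y$ for the quadric underlying $y\in Y^\circ$, and set
$$
\cQ=\{(x,y)\colon y\in Y^\circ\text{ and $x$ is a smooth point of }Q_y\}.
$$
Exactly one line of the ruling $F_y$ passes through such an $x$.
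So the universal line over $F$, with the vertices of the cones removed, maps bijectively to $\cQ$.
Both are smooth, so this map is an isomorphism.
We get a morphism $\lambda\colon\cQ\to F$ over $Y^\circ$ such that, scheme theoretically,
\begin{equation}\label{lambda}
\lambda(x,y)=\ell\iff x\in\ell\qquad\text{for }\ell\in F_y.
\end{equation}
A smooth point of $X_b$ is smooth on every $Q_{b,t}$.
So a good section $s$ gives a section $y\mapsto\lambda(s,y)$ of $F_U\to Y^\circ_U$.
By \eqref{lambda} this identifies $Y^\circ_U$ with the open subset of $R_s$ where the quadric has rank at least 3.

\begin{prop}\label{local}
Every $b\in B$ has an \'etale neighbourhood $U$ with a good section $s$ for which this identification extends to an isomorphism $Y_U\cong R_s$.
\end{prop}

\begin{proof}
Take a good section $s$ over a neighbourhood $(U,u)$ of $b$, small enough that no quadric over $U\setminus\{u\}$ has rank 2.
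If no $Q_{b,t}$ has rank 2, there is nothing to prove.
Otherwise exactly one does, and $R_s\setminus Y_U^\circ$ is the $\PP^1$ of lines through $s$ in one of its planes.
Since $R_s\cong X_U$ is a smooth 3-fold, its map to $U\times\PP^1$ lifts across this curve to the finite cover $(Y_0)_U$.
So $R_s$ is a small resolution of the unique ODP of $(Y_0)_U$.

Refining $U$, choose a second good section $s'$ through the other conic of $X_b$.
The line $\overline{ss'}$ does not lie in $Q_{b,t}$.
So, for all quadrics $Q$ near $(u,t)$, the tangent planes at $s$ and $s'$ meet in a line $m$ containing neither point.
The lines in $Q$ through $s$ are the $\overline{sv}$ with $v\in m\cap Q$, and similarly for $s'$.
Thus $\overline{sv}\mapsto\overline{s'v}$ is an isomorphism $R_s\to R_{s'}$ over a neighbourhood of $(u,t)$.
These two lines are distinct and meet, so they lie in opposite rulings when $Q$ is smooth.
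The isomorphism therefore covers the involution of $Y_0$.
Hence $R_s$ and $R_{s'}$ are the two different small resolutions, and one of them is $Y_U$.
\end{proof}

So $X_U\cong Y_U$, and in particular $Y\to B$ is flat.
These isomorphisms depend on $s$, but we can define a kernel which does not.
Let
$$
j\colon\Omega\hookrightarrow X\times_BY
$$
be the open set of pairs $(x,y)$ belonging to $\cQ$.
By the definition of $\alpha$, the $\PP^1$-bundle $F$ carries an $\alpha$-twisted line bundle $\cO_F(-1)$ of degree $-1$ on its fibres.
Define the $\alpha$-twisted sheaf
$$
\K:=j_*\big(\lambda^*\cO_F(-1)|_\Omega\big).
$$

\begin{lem}\label{kernel}
Take $U,s$ as in Proposition \ref{local}, and identify $Y_U\cong R_s\cong X_U$.
Then
$$
\K_U\ \cong\ \I_\Delta\otimes\big(\cO(-s)\boxtimes N\big),
$$
where $\Delta\subset X_U\times_UX_U$ is the diagonal and $N$ is an $\alpha$-twisted line bundle on $Y_U$.
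\end{lem}

\begin{proof}
Let $\Sigma\subset F_U$ be the section $y\mapsto\lambda(s,y)$.
Then $\cO_F(-1)\cong\cO(-\Sigma)\otimes N$ for a twisted line bundle $N$ pulled back from $Y^\circ_U$.
Since $Y_U$ is a smooth 3-fold, $N$ extends by direct image across the exceptional curve.

By \eqref{lambda}, the preimage of $\Sigma$ in $\Omega_U$ is the scheme of pairs $(x,y)$ with $x\in\lambda(s,y)$.
By Lemma \ref{chords} its ideal is $\I_\Delta\otimes(\cO(-s)\boxtimes\cO)$.
It has codimension one, and $X\times_BY$ is a Cohen-Macaulay 4-fold, so this ideal is $\lambda^*\cO(-\Sigma)$.
This proves the formula on $\Omega_U$.

It remains to see that $j_*j^*\I_\Delta=\I_\Delta$.
A point outside $\Omega$ either lies over an exceptional curve of $Y$, or is the vertex of a cone $Q_y$.
Both loci have dimension at most 2, so $j_*\cO_\Omega=\cO$.
And $\cO_\Delta\to j_*j^*\cO_\Delta$ is injective, as $\Delta$ is a smooth 3-fold.
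Therefore $j_*j^*\I_\Delta=\ker(\cO\to j_*j^*\cO_\Delta)=\I_\Delta$.
\end{proof}

The last ingredient is the invertibility of $\I_\Delta$.
Up to a shift this kernel is a relative spherical twist \cite{ST}, and the result is known \cite{BuKr, HLS}; we include a proof.
Recall that, for spaces flat and proper over $B$, base change and the projection formula show that relative Fourier-Mukai functors compose by convolution of their kernels,
$$
G*G'=Rp_{13*}\big(p_{12}^*G\otimes^Lp_{23}^*G'\big).
$$

\begin{lem}\label{twist}
On $X\times_BX$, both $\I_\Delta$ and $\I_\Delta^\vee$ are coherent sheaves, flat over each factor.
Both $\I_\Delta*\I_\Delta^\vee$ and $\I_\Delta^\vee*\I_\Delta$ are isomorphic to $\cO_\Delta[-1]$, locally over $B$.
\end{lem}

\begin{proof}
Let $p$ be the second projection.
Its fibres are $(2,2)$ complete intersections in $\PP^3$.
So after shrinking $B$ we have $p_*\cO=\cO$, $R^1p_*\cO\cong\cO$ and $p^!\cO\cong\cO[1]$.
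As $\Delta$ is a section of $p$, duality gives $\cO_\Delta^\vee\cong\cO_\Delta[-1]$.
Thus we have two exact sequences, the second obtained by dualising the first:
\begin{gather}
0\To\I_\Delta\To\cO\To\cO_\Delta\To0,\label{seq1}\\
0\To\cO\To\I_\Delta^\vee\To\cO_\Delta\To0.\label{seq2}
\end{gather}
They prove the first claim.

From \eqref{seq1} we get $Rp_*\I_\Delta\cong\cO[-1]$, so $Rp_*\I_\Delta^\vee\cong\cO$ by duality.
The boundary map $p_*\cO_\Delta\to R^1p_*\cO$ of \eqref{seq2} is then a surjection of line bundles, hence an isomorphism.
So $p_*\cO\to Rp_*\I_\Delta^\vee$ is an isomorphism too.
In other words, the evaluation map $p^*Rp_*\I_\Delta^\vee\to\I_\Delta^\vee$ is the inclusion in \eqref{seq2}.
But convolving \eqref{seq1} with $\I_\Delta^\vee$ gives an exact triangle
$$
\I_\Delta*\I_\Delta^\vee\To p^*Rp_*\I_\Delta^\vee\To\I_\Delta^\vee
$$
whose second arrow is evaluation.
Hence $\I_\Delta*\I_\Delta^\vee\cong\cO_\Delta[-1]$.
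Exchanging the two factors gives the other convolution.
\end{proof}

\begin{thm}
The kernel $\K$ defines an equivalence $D(X)\to D(Y,\alpha)$.
\end{thm}

\begin{proof}
By Lemmas \ref{kernel} and \ref{twist}, $\K$ and $\K^\vee$ are coherent twisted sheaves, flat over $X$ and over $Y$.
So they define functors
$$
\Phi\colon D(X)\to D(Y,\alpha)\quad\text{and}\quad\Psi\colon D(Y,\alpha)\to D(X).
$$
The two compositions have kernels on $X\times_BX$ and $Y\times_BY$.
The second is twisted by $\alpha^{-1}\boxtimes\alpha$, which is canonically trivial on the diagonal.

By the same lemmas, over each $U$ these kernels are line bundles on the diagonal, placed in degree 1.
That is an \'etale local property, so it holds globally.
Therefore $\Psi\Phi$ and $\Phi\Psi$ are each the tensor product with a line bundle followed by $[-1]$.
Both are equivalences, and hence so is $\Phi$.
\end{proof}

\section{Second example}\label{second}

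We use the following standard facts about a smooth projective variety $T$.
\begin{enumerate}
\item If $\pi\colon\PP(G)\to T$ is the projectivisation of a rank 2 bundle, then $D(\PP(G))=\langle\pi^*D(T)(k),\,\pi^*D(T)(k+1)\rangle$ for every $k$ \cite{Or}.
\item If $\pi\colon\Bl_CT\to T$ is the blow up in a smooth centre of codimension 2, then $D(\Bl_CT)=\langle\pi^*D(T),\,D(C)\rangle$ \cite{Or}.
\item If $D(T)=\langle\cA,\cB\rangle$, then $D(T)=\langle\cB,\,\cA\otimes K_T^{-1}\rangle$.
Moreover any component of a semiorthogonal decomposition of $D(T)$ can be mutated past its neighbour, which replaces it by an equivalent category and leaves the others unchanged \cite{BoKa}.
\end{enumerate}

Projection from $0$ makes $Z=\Bl_0\PP^5$ into the $\PP^1$-bundle $\PP(\cO\oplus\cO(-1))$ over $\PP^4$, whose fibre over $[v]$ consists of the points $[z:uv]$.
The two cubics of Section \ref{statement} have proper transforms $za_i+uc_i=0$.
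So, putting
$$
M=\begin{pmatrix}a_0&a_1\\c_0&c_1\end{pmatrix},\qquad t=\begin{pmatrix}t_0\\t_1\end{pmatrix},
$$
we have
$$
X=\{(z,u)M=0\}\subset Z,\qquad Y=\{Mt=0\}\subset\PP^4\times\PP^1.
$$
Each is cut out by two generic members of basepoint free linear systems, so each is a smooth 3-fold.

\begin{thm}
For this pair, $D(X)$ and $D(Y)$ are equivalent.
\end{thm}

\begin{proof}
Consider the divisor
$$
\cH=\{(z,u)Mt=0\}\subset Z\times\PP^1.
$$
Read as a linear equation in $t$, this defines $\Bl_XZ$.
Read as a linear equation in $(z,u)$, it defines $\Bl_Y(\PP^4\times\PP^1)$.

Now $Z\times\PP^1$ is a $\PP^1\times\PP^1$-bundle over $\PP^4$.
Let $\cD(i,j)\subset D(\cH)$ be the pullback of $D(\PP^4)$ tensored with a line bundle of relative bidegree $(i,j)$.
Applying (1) and (2) to the two blow ups gives
\begin{align}
D(\cH)&=\Langle\cD(-1,0),\,\cD(0,0),\,D(X)\Rangle,\label{sodX}\\
D(\cH)&=\Langle\cD(0,0),\,\cD(0,1),\,D(Y)\Rangle.\label{sodY}
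\end{align}
By adjunction $K_\cH^{-1}$ has relative bidegree $(1,1)$.
So (3) turns \eqref{sodX} into
$$
D(\cH)=\Langle\cD(0,0),\,D(X),\,\cD(0,1)\Rangle.
$$
Mutating $D(X)$ past $\cD(0,1)$ identifies it with ${}^\perp\langle\cD(0,0),\cD(0,1)\rangle$, which is $D(Y)$ by \eqref{sodY}.
\end{proof}

\begin{rmk}
Both $X$ and $Y$ map birationally to the quintic $\{\det M=0\}\subset\PP^4$.
Our equivalence is linear over $D(\PP^4)$, so it takes a general point sheaf $\cO_x$ to a shifted point sheaf, and hence takes $\cO_X$ to an object of rank $\pm1$.
It is therefore not the functor constructed in \cite{CT}, which is exotic in that it takes $\cO_x$ to an object of nonzero rank.
To get an equivalence with that property, precompose ours with the spherical twist in $\cO_X$ \cite{ST}.
This takes $\cO_x$ to $\I_x[1]$, whose image has rank $\pm1$.
\end{rmk}

\end{document}
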